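# A short proof of the reflexivity criterion for Hilbert modules over commutative C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Manuilov and Troitsky proved that all countably generated Hilbert $C(X)$-modules are reflexive if and only if $C(X)$ does not canonically contain the product of an infinite sequence of nonzero orthogonal ideals. We give a short, self-contained proof. Instead of describing the elements of the second dual, we test them on a sequence of functionals that tends to zero pointwise. The proof needs neither Baire category, nor Paschke's embedding $M''\subset M'$, nor Kasparov's stabilization theorem. It also covers non-unital algebras.

## 1. The theorem

Let $X$ be a compact Hausdorff space and $A=C(X)$. Locally compact spaces are treated in §3.1.

Let $M$ be a Hilbert $A$-module, with inner product linear in the second variable. Since $A$ is commutative, we write $am=ma$. Let $M'$ be the Banach $A$-module of bounded $A$-linear maps $M\to A$, with pointwise operations, and let $M''=(M')'$.

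Each $m\in M$ defines $\dot m\in M''$ by $\dot m(f)=f(m)$. Testing on $f=\langle m,\cdot\rangle$ shows that $\|\dot m\|=\|m\|$, so $\dot M=\{\dot m:m\in M\}$ is closed in $M''$. The module $M$ is *reflexive* if $\dot M=M''$. The standard module $\ell^2(A)$ consists of the sequences $(a_j)$ in $A$ for which $\sum|a_j|^2$ converges in norm.

For open $U\subset X$, let $C_0(U)$ be the ideal of functions in $A$ that vanish outside $U$. Given pairwise disjoint open sets $U_1,U_2,\dots$, put
$$U_0=X\setminus\overline{\textstyle\bigcup_{k\ge1}U_k}.$$
Let $\prod_k C_0(U_k)$ be the algebra of bounded sequences $\lambda=(\lambda_k)_{k\ge1}$ with $\lambda_k\in C_0(U_k)$. This product is *canonically included in $A$* if for every such $\lambda$ there is $\pi(\lambda)\in A$ with
$$\pi(\lambda)=\lambda_k\ \text{ on }U_k\quad(k\ge1),\qquad \pi(\lambda)=0\ \text{ on }U_0. \tag{1}$$

The set $\bigcup_{k\ge0}U_k$ is dense. Hence $\pi(\lambda)$ is unique, and $\pi$ is an isometric $A$-linear $*$-homomorphism onto an ideal, extending the inclusion $\bigoplus_kC_0(U_k)\subset A$. This is the canonical "inclusion of ideals" of [3, §5]; see also §3.2.

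**Theorem** (Frank–Manuilov–Troitsky [3, Theorems 5.5 and 5.6]). *The following are equivalent.*

* **(a)** *$\ell^2(A)$ is not reflexive.*
* **(b)** *Some countably generated Hilbert $A$-module is not reflexive.*
* **(c)** *There are pairwise disjoint nonempty open sets $U_1,U_2,\ldots\subset X$ such that $\prod_kC_0(U_k)$ is canonically included in $A$.*

The closed ideals of $A$ are the $C_0(U)$, and two of them are orthogonal exactly when the open sets are disjoint. So (c) says that $\prod_kI_k\subset A$ canonically for some sequence of nonzero, mutually orthogonal closed ideals $I_k$.

### Previous work

Paschke developed the theory of the first and second duals [7, 8]. Reflexivity for compact metric $X$ goes back to Mishchenko [6] and Trofimov [9], with a correction in [2]. The general criterion is due to [3], and to my knowledge the proof there is the only one in the literature. Its hard direction rests on four ingredients.

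1. Paschke's isometric embedding $M''\subset M'$ and the description of $\ell^2(A)'$ are used to represent $F\in\ell^2(A)''$ by a sequence $(F_i)$.
2. Baire's theorem gives a dense set of continuity points of $\sum|F_i|^2$. A local estimate then shows that $F(f)=\sum F_i^*f_i$ at those points [3, Lemma 3.1].
3. A gliding hump argument with almost maximal blocks of $\sum|F_i|^2$ produces disjoint open sets [3, proof of Theorem 4.1].
4. Kasparov's stabilization theorem [4] passes from $\ell^2(A)$ to countably generated modules.

### What is new

The proof below uses none of these four ingredients. We observe that $F$ never has to be expanded in a series. It suffices to find bounded functionals $f_n$ that tend to zero pointwise while $\|F(f_n)\|>1$, and these exist because $F$ has positive distance from $\dot M$. Disjoint open sets then come from the Hausdorff axiom, and $A$-linearity alone determines all the values of $F$ that we need.

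Some devices are borrowed. Applying $F$ to a normalized disjoint sum, as in Step 3, and the construction for the easy direction come from [3, Lemmas 5.3 and 5.4]. The operators in Step 1 come from the usual construction of an approximate unit [1, 1.7.2]. The recursion in Step 2 is the familiar way of finding infinitely many disjoint open sets in a Hausdorff space.

Beyond the definitions and the Cauchy–Schwarz inequality, we use two basic facts about Hilbert modules [5]:

* The adjointable operators on $M$ form a C\*-algebra.
* The operator $\theta_y\colon m\mapsto y\langle y,m\rangle$ is positive and has norm $\|y\|^2$.

## 2. Proof of the theorem

Since $\ell^2(A)$ is countably generated, (a) implies (b).

### (b) implies (c)

Let $M$ be generated by $m_1,m_2,\dots$, and let $F\in M''\setminus\dot M$. As $\dot M$ is closed, we may scale $F$ so that $\operatorname{dist}(F,\dot M)>1$.

**Step 1.** *There are $f_n\in M'$ such that*
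$$\|f_n\|\le1,\qquad \|F(f_n)\|>1,\qquad \|f_n(m)\|\to0\ \text{ for every }m\in M. \tag{2}$$

Put $T_n=\theta_{m_1}+\dots+\theta_{m_n}$ and $Q_n=(1+nT_n)^{-1}$. Then $\|Q_n\|\le1$, and for $j\le n$,
$$\|Q_nm_j\|^2=\|Q_n\theta_{m_j}Q_n\|\le\|Q_nT_nQ_n\|\le 1/n .$$
Hence $Q_nm\to0$ for every $m\in M$.

Since $1-Q_n=nT_nQ_n$, every $f\in M'$ satisfies
$$f-f\circ Q_n=\sum_{j\le n}f(m_j)\,g_{nj},\qquad\text{where } g_{nj}=n\langle m_j,Q_n(\cdot)\rangle\in M'.$$
Apply $F$ and put $y_n=\sum_{j\le n}m_jF(g_{nj})\in M$. This gives
$$F(f\circ Q_n)=(F-\dot y_n)(f)\qquad(f\in M'). \tag{3}$$
Because $\|F-\dot y_n\|>1$, there is $h_n$ in the unit ball of $M'$ with $\|F(h_n\circ Q_n)\|>1$. Take $f_n=h_n\circ Q_n$.

**Step 2.** *After passing to a subsequence of $(f_n)$, there are pairwise disjoint nonempty open sets $U_k$ with $|F(f_k)|>1$ on $U_k$.*

The open sets $V_n=\{|F(f_n)|>1\}$ are nonempty. Choose a point in each, and let $x$ be a cluster point of the resulting sequence. Every neighbourhood of $x$ meets $V_n$ for infinitely many $n$.

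The point $x$ is not isolated. Otherwise $x\in V_n$ for infinitely many $n$, and the indicator function $p$ of $\{x\}$ lies in $A$. Since $pA\cong\mathbb C$, the module $pM$ is a Hilbert space, and $pM'$ is its dual under the pairing $f(m)(x)$. Hilbert spaces are reflexive, so the functional $f\mapsto F(f)(x)$ on $pM'$ is evaluation at some $y\in pM$. By (2),
$$F(f_n)(x)=F(pf_n)(x)=f_n(y)(x)\to0,$$
a contradiction.

We now choose recursively $n_1<n_2<\cdots$ and disjoint nonempty open sets $U_k\subset V_{n_k}$ with $x\notin\overline{U_k}$. At stage $k$, the set
$$W=X\setminus(\overline{U_1}\cup\dots\cup\overline{U_{k-1}})$$
is an open neighbourhood of $x$. So it meets some $V_{n_k}$ with $n_k$ larger than all previous indices. As $x$ is not isolated, the nonempty open set $W\cap V_{n_k}$ contains a point $z\ne x$. Take for $U_k$ an open neighbourhood of $z$ in $W\cap V_{n_k}$ whose closure misses $x$.

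**Step 3.** *These sets satisfy (c).*

Let $\lambda\in\prod_kC_0(U_k)$. Put $c_k=\lambda_k/F(f_k)$ on $U_k$, and $c_k=0$ elsewhere. Since $|c_k|\le|\lambda_k|$, we have $c_k\in C_0(U_k)$. Define
$$f_\lambda(m)=\sum_k c_kf_k(m)\qquad(m\in M).$$
The $k$-th term vanishes outside $U_k$. By (2), its norm is at most $\|\lambda\|\,\|m\|$ and tends to $0$. As the $U_k$ are disjoint, the series converges uniformly and defines $f_\lambda\in M'$.

If $a\in C_0(U_k)$ with $k\ge1$, then $af_\lambda=ac_kf_k$, so
$$aF(f_\lambda)=ac_kF(f_k)=a\lambda_k.$$
If $a\in C_0(U_0)$, then $af_\lambda=0$, so $aF(f_\lambda)=0$. In either case $a$ can be chosen nonzero at any given point of the open set. Hence $\pi(\lambda)=F(f_\lambda)$ satisfies (1).

### (c) implies (a)

Let $M=\ell^2(A)$. Choose $a_k\in C_0(U_k)$ with $a_k\ge0$ and $\|a_k\|=1$. Let $v_k\in M$ have $a_k$ in position $k$ and zeros elsewhere. Since $\pi$ is bounded and $A$-linear, the formula
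$$F(f)=\pi\big((a_kf(v_k))_{k\ge1}\big)\qquad(f\in M')$$
defines an element $F\in M''$.

For $f_k=\langle v_k,\cdot\rangle$ we get $F(f_k)=a_k^3$, which has norm $1$. On the other hand, $\dot m(f_k)=\langle v_k,m\rangle\to0$ for every $m\in M$, because the coordinates of $m$ tend to $0$ in norm. Thus $F\notin\dot M$. ∎

## 3. Complements

Nothing in this section is needed for the proof above.

### 3.1. Non-unital algebras

*The theorem also holds for $A=C_0(X)$ with $X$ locally compact, Hausdorff and non-compact.*

**(b) implies (c).** The only change is in Step 2, where we take the cluster point and the closures in the one-point compactification of $X$. The point at infinity is not isolated, so the argument goes through.

**(c) implies (a) and (b).** The last argument of §2 applies to every closed submodule $M\subset\ell^2(A)$ containing all the $v_k$. This includes $\ell^2(A)$ and the submodule generated by the $v_k$.

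**(a) implies (c).** Now $M=\ell^2(A)$ need not be countably generated. However, generators were used only to obtain contractions $Q_n$ that tend to zero pointwise and satisfy (3). Here let $Q_n$ replace the first $n$ coordinates by zero. Let $\varepsilon_j\in M'$ be the $j$-th coordinate map, and write $e_ja$ for the sequence with $a$ in position $j$ and zeros elsewhere. For $a\in A$ and $f\in M'$,
$$a\,(f-f\circ Q_n)=\sum_{j\le n}f(e_ja)\,\varepsilon_j .$$
Put $y_n=(F(\varepsilon_1),\dots,F(\varepsilon_n),0,\dots)$. Applying $F$ gives $a\,F(f-f\circ Q_n)=a\,f(y_n)$. Since $a$ is arbitrary, (3) follows.

### 3.2. The meaning of "canonical"

Formula (1) describes the only possible inclusion of the product as an ideal. To see this, let $\rho\colon\prod_kC_0(U_k)\to A$ be an injective $*$-homomorphism onto an ideal that extends the inclusion of $\bigoplus_kC_0(U_k)$.

For $a\in C_0(U_k)$ with $k\geq 1$, multiplicativity gives $a\rho(\lambda)=a\lambda_k$. So $\rho(\lambda)=\lambda_k$ on $U_k$. For $a\in C_0(U_0)$, we have $a\rho(\lambda)=\rho(\mu)$ for some $\mu$. This function vanishes on every $U_k$ with $k\ge1$, so $\mu=0$. Hence $\rho$ satisfies (1).

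The abstract of [3] is worded more loosely, in terms of inclusions of C\*-subalgebras. The following example shows that the criterion must be read with an inclusion of ideals, as in [3, §5].

Let $\mathbb N^*=\beta\mathbb N\setminus\mathbb N$ and
$$X=(\beta\mathbb N\times\{0\})\cup(\mathbb N^*\times[0,1])\subset\beta\mathbb N\times[0,1].$$
The projection $X\to\beta\mathbb N$ embeds $\ell^\infty=\prod_kC_0(\{(k,0)\})$ in $C(X)$ as a subalgebra, extending the inclusion of the direct sum. Nevertheless (c) fails, so $\ell^2(C(X))$ is reflexive. Indeed, suppose that $(U_k)$ satisfies (c), and consider the open set $Y=\mathbb N^*\times(0,1]$.

* Suppose infinitely many $U_k$ meet $Y$. For those $k$, choose $\lambda_k$ of norm $1$ taking the values $1$ and $0$ at points $(\omega_k,s_k)$ and $(\omega_k,t_k)$ of $U_k$ with $|s_k-t_k|<1/k$. Put $\lambda_k=0$ for the other $k$. Then $\pi(\lambda)$ is discontinuous at any cluster point of the points $(\omega_k,s_k)$, a contradiction.
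* Otherwise, all but finitely many $U_k$ miss $\overline Y$ and so lie in $\mathbb N\times\{0\}$. For those $k$, let $\lambda_k$ be the indicator of one point of $U_k$, and put $\lambda_k=0$ for the other $k$. By (1) and density, $\pi(\lambda)$ vanishes on $\overline Y$. But it equals $1$ on an infinite subset of $\mathbb N\times\{0\}$, and such a set accumulates in $\overline Y$. This is again a contradiction.

### 3.3. The earlier sufficient conditions

Let $X$ be compact, suppose that (c) holds, and pick $x_k\in U_k$. By (1), every bounded function on the discrete set $\{x_k:k\ge1\}$ extends continuously to $X$. The closure of this set is therefore a copy of $\beta\mathbb N$.

So if $X$ contains no copy of $\beta\mathbb N$, and in particular if $X$ is metrizable, every countably generated Hilbert $C(X)$-module is reflexive. This recovers [3, Theorem 4.1] and the Mishchenko–Trofimov theorem.
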